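\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label={\normalfont(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem 1.1}
\DeclareMathOperator{\inc}{in}

\title{On large flames in infinite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz showed that every finite rooted digraph has a spanning subdigraph that preserves all local edge-connectivities from the root and has no superfluous edge. Jo\'o conjectured an infinite version in the spirit of the Erd\H{o}s--Menger theorem: every rooted digraph contains a \emph{large flame}. We prove this for all digraphs in which no directed cycle passes through a vertex whose in-degree and out-degree are both uncountable.

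In particular, the conjecture holds for acyclic digraphs of every cardinality. The countable case, and the version for internally disjoint paths in all cardinalities, follow as well.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the infinite version of a theorem of L.~Lov\'asz \cite{Lov}:

\begin{quote}\emph{Every finite digraph $D$ with a root $r$ has a spanning subdigraph in which, for each vertex $z\neq r$, both the in-degree of $z$ and the maximum number of edge-disjoint $r$--$z$ paths equal the maximum number of edge-disjoint $r$--$z$ paths in $D$.}\end{quote}

Equalities between infinite cardinals say little, so Jo\'o \cite{Joo} proposed a structural formulation. We need some terminology to state it.\footnote{Digraphs may have parallel edges but no loops, and no edge enters the root $r$. Paths and cycles are finite and directed.} A \emph{linkage} is a set of edge-disjoint paths. We write $\inc_D(X)$ for the set of edges entering a vertex set $X$, and $\lambda_D(z)$ for the largest size of a linkage of $r$--$z$ paths. A set $I\subseteq\inc_D(z)$ is \emph{linkable} if it is the set of last edges of such a linkage.

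A spanning subdigraph $F\subseteq D$ is a \emph{flame} if $\inc_F(z)$ is linkable in $F$ for every $z\neq r$. It is \emph{large} if, for every $z\ne r$, there are a linkage of $r$--$z$ paths in $F$ and a set $X$ with $z\in X\not\ni r$ such that $\inc_D(X)$ consists of exactly one edge from each of these paths. Jo\'o's conjecture says that every rooted digraph has a large flame.

Most earlier work concerns the analogue for internally disjoint paths, whose solutions are called \emph{large vertex-flames}. Jo\'o \cite{Joo} found them in countable digraphs. Erde, Gollin and Jo\'o \cite{EGJ} strengthened this, and Gut and Jo\'o \cite{GJ} reached size $\aleph_1$. The proofs use that internally disjoint paths contain at most one in-edge of each inner vertex, which fails for linkages. For the edge version, the closest result we know is by Jo\'o and Tao \cite{JT}, who treat acyclic digraphs without backward-infinite paths. Our main result needs no assumption on infinite paths or on cardinality.

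\begin{theorem}\label{main}
Let $D$ be a rooted digraph in which no cycle contains a vertex whose in-degree and out-degree are both uncountable. Then $D$ has a large flame.
\end{theorem}

\begin{corollary}\label{cor}
Every acyclic rooted digraph and every countable rooted digraph has a large flame. Every rooted digraph has a large vertex-flame.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first sentence is immediate. For the second, split each $v\neq r$ into an edge $v^-v^+$, where $v^-$ takes the in-edges of $v$ and $v^+$ its out-edges. Theorem~\ref{main} gives a large flame in the split digraph; keep its original edges. Edge-disjoint $r$--$z^-$ paths correspond to internally disjoint $r$--$z$ paths. On every such path of length at least two, the edge in the cut can be replaced by an incident inner vertex, which gives the required separation.
\end{proof}

We do not prove the conjecture in full. The hypothesis on cycles is needed for one step, Lemma~\ref{prep}(ii), and we do not know how to avoid it there.

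Our strategy comes from the work of Pitz, Real and Schaut \cite{PRS} on order-compatible paths. They use small separators to reduce a system of edge-disjoint paths to pairs of vertices joined by many internally disjoint paths, record these pairs in an auxiliary multigraph, and treat a singular cardinal along a cofinal sequence of smaller ones. Here the auxiliary multigraph reduces Theorem~\ref{main} to digraphs whose size is bounded by their connectivity (Section~\ref{sec:main}). Their concatenation of paths at first points of contact is also the model for our rerouting step in Section~\ref{sec:reg}.

Section~\ref{sec:bub} collects Jo\'o's tools in edge form. In Section~\ref{sec:light} we find cuts whose linkages use few edges at each vertex. Sections~\ref{sec:reg} and~\ref{sec:sing} handle digraphs of regular and of singular size, and Section~\ref{sec:main} completes the proof.

\section{Bubbles}\label{sec:bub}

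For $z\in Y\subseteq V-r$, let $D/Y$ arise by identifying $Y$ with $z$. A subset of $\inc(Y)$ is \emph{linkable} if it is linkable in $D/Y$. \emph{Linkable from $S$} means linkable after identifying $S$ with $r$ and deleting the edges into it.

The \emph{load} of a linkage at $x$ is the number of in-edges of $x$ that it uses. An edge set $C$ is \emph{closed} under a linkage if it contains every path of the linkage that has an edge in $C$. A \emph{residual} path for a linkage $f$ is a path in the digraph obtained by reversing the edges of $f$. Augmenting along it changes only the finitely many paths of $f$ with which it shares an edge. After concatenating paths we always remove any cycles created.

A \emph{$z$-bubble} is a set $Y$ with $z\in Y\subseteq V-r$ for which there is a linkage of paths ending in $z$ whose first edges are precisely the edges of $\inc(Y)$. We call this a \emph{linkage of $Y$}. Its paths stay in $Y$ after their first edge, and every in-edge of $z$ with tail outside $Y$ is one of them. A bubble remains a bubble in every spanning subdigraph containing one of its linkages.

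We use two theorems, in the edge forms obtained by applying them to the line digraph.

\begin{theorem}[Aharoni and Berger \cite{AB}]\label{AB}
For every $z\neq r$ there is a $z$-bubble $Y$ such that $\inc(Y)$ is linkable.
\end{theorem}

\begin{theorem}[Pym \cite{Pym}]\label{Pym}
The union of two linkages $h,f$ of $r$--$z$ paths contains a linkage of $r$--$z$ paths whose first edges include those of $h$ and whose last edges include those of $f$.
\end{theorem}

We apply Theorem~\ref{Pym} to a linkage $h$ of a $z$-bubble $Y$ and a linkage $f$ of $r$--$z$ paths, each shortened to start with its last edge entering $Y$. This gives a linkage of $Y$ whose last edges include those of $f$. Only the paths of $h$ sharing an edge with $f$ need to be changed.

The next three lemmas are edge versions of tools from \cite{Joo}.

\begin{lemma}\label{union}
Let $(Y_\xi)$ be a well-ordered family, where $Y_\xi$ is a $y_\xi$-bubble with linkage $h_\xi$, $y_0=z$, and $y_\xi\in\bigcup_{\eta<\xi}Y_\eta$ for $\xi>0$. Let $\xi(x)$ be the least index with $x\in Y_{\xi(x)}$. Then $\bigcup_\xi Y_\xi$ is a $z$-bubble, with a linkage whose edges with head $x$ all belong to $h_{\xi(x)}$.
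\end{lemma}

\begin{proof}
Start with an edge entering the union, with head $x$ say. Follow $h_{\xi(x)}$ until the path enters an earlier set, by an edge with head $x'$. This edge enters $Y_{\xi(x')}$, so we can continue along $h_{\xi(x')}$, and so on. The indices decrease, so we reach $z$. Every edge determines its predecessor in this process, so the paths are edge-disjoint.
\end{proof}

Hence there is a largest $z$-bubble $B_D(z)$, and $y\in B_D(z)$ implies $B_D(y)\subseteq B_D(z)$. Theorem~\ref{AB}, applied to $D/B_D(z)$, shows that $\inc(B_D(z))$ is linkable.

\begin{lemma}\label{aug}
Let $Y$ be a $z$-bubble with linkage $h$, let $f$ witness that $\inc(Y)$ is linkable, and let $u\notin Y$. Then either $u$ lies in a $z$-bubble with a linkage inside $f\cup h$, or some witness for $\inc(Y)$ is edge-disjoint from some $r$--$u$ path that avoids $Y$.
\end{lemma}

\begin{proof}
If a residual path outside $Y$ leads from $r$ to $u$, augment along it. Otherwise consider the set of all vertices not reached by such paths. It contains $Y$ and $u$, every edge entering it lies on $f$, and no path of $f$ leaves it. So it is a bubble as required.
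\end{proof}

A spanning subdigraph $F$ is a \emph{reduction} of $D$ if $u\in B_F(z)$ for every edge $uz$ of $D$ that is not in $F$.

\begin{lemma}\label{red}
If $F$ is a reduction of $D$, then $\inc_D(B_F(z))=\inc_F(B_F(z))$ for all $z\ne r$. In particular, $F$ is large and $\lambda_F=\lambda_D$.
\end{lemma}

\begin{proof}
If $uy$ is a missing edge with $y\in B_F(z)$, then $u\in B_F(y)\subseteq B_F(z)$. For largeness, follow a witness for $\inc_F(B_F(z))$ by a linkage of $B_F(z)$.
\end{proof}

\section{Light bubbles}\label{sec:light}

In this section $\kappa$ is an infinite regular cardinal, $D$ has at most $\kappa$ vertices and edges, and $z\neq r$ is fixed. A linkage to $z$ is \emph{light} if its load is less than $\kappa$ at every vertex other than $z$. A bubble is \emph{light} if it has a light linkage. By Lemma~\ref{union} there is a largest light $z$-bubble. Our aim is the following.

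\begin{proposition}\label{light}
If $Y$ is the largest light $z$-bubble, then $\inc(Y)$ is linkable.
\end{proposition}

Let $z\in T\subseteq V-r$. A \emph{partial linkage of $T$} consists of edge-disjoint paths that start with an edge of $\inc(T)$, stay in $T$ and end in $z$. Its \emph{deficiency} is the number of edges of $\inc(T)$ that it does not use.

\begin{lemma}\label{absorb}
Let $f$ be a partial linkage of $T$ with deficiency at most $\sigma$, and let $y\in T-z$ send $c$ parallel edges to $z$. Suppose that $\sigma$ is finite and $f$ avoids more than $\sigma$ of these edges, or that $c$ is infinite and $c\geq\sigma$. Then $y$ lies in a $z$-bubble.
\end{lemma}

\begin{proof}
All residual paths are taken inside $T$. In the first case, augment from heads of unused edges of $\inc(T)$ to $z$ as long as possible, which is at most $\sigma$ times. Let $Q$ be the set of vertices that residual paths then reach from the heads of the edges of $\inc(T)$ that remain unused. Then $T\setminus Q$ is a $z$-bubble. It contains $y$, since some edge $yz$ is still unused.

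In the second case, temporarily add $c^+$ more edges from $y$ to $z$. Let $W$ consist of $z$ and all vertices with more than $c$ edge-disjoint residual paths to $z$; so $y\in W$. Every $v\in T\setminus W$ lies in a set $Q_v\subseteq T-z$ that is left by at most $c$ residual edges, and this set avoids $W$. Closing off in $\omega$ steps, we find a union $Q$ of at most $c$ sets $Q_v$ with two properties: every unused edge of $\inc(T)$ has its head in $Q\cup W$, and the at most $c$ residual edges leaving $Q$ all have their heads in $W$.

Consider an edge entering $T\setminus Q$. If it is not on $f$, its head lies in $W$, and we regard it as a path by itself. Otherwise follow $f$ from it until $z$ is reached or the next edge enters $Q$; in the latter case we stop at a vertex of $W$. This gives a partial system of edge-disjoint paths in $T\setminus Q$, one for each entering edge. All of them end in $W$, and all but at most $c$ end in $z$. Inside $T\setminus Q$ they use the same edges as $f$.

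Treat the exceptional paths one at a time. From the end of the current one, choose a residual path to $z$ that avoids $Q$, the edges of all exceptional paths, and the edges of all paths used or changed in earlier augmentations. This excludes at most $c$ members of any edge-disjoint family of residual paths, so the choice is possible. Augment along it.

We obtain a linkage of $T\setminus Q$ that uses at most $c$ edges from $y$ to $z$. The added edges can therefore be dispensed with.
\end{proof}

A \emph{near-bubble} is a set with a light partial linkage of deficiency less than $\kappa$. Deleting fewer than $\kappa$ edges does not change which sets are near-bubbles.

\begin{lemma}\label{tame}
Suppose that every vertex other than $r$ lies in a near-bubble, and let $Y$ be the largest light $z$-bubble. Then a light linkage witnesses that $\inc(Y)$ is linkable.
\end{lemma}

\begin{proof}
Passing to $D/Y$, we may assume that $Y=\{z\}$. Choose near-bubbles $T_\alpha$ ($\alpha<\kappa$) covering $V-r$, with light partial linkages $f_\alpha$ of deficiency less than $\kappa$. Let $\alpha(x)$ be the least index with $x\in T_{\alpha(x)}$. Let $\ell(x)$ be the load of $f_{\alpha(x)}$ at $x$, and let $\sigma_\alpha<\kappa$ be the sum of the deficiencies of the $f_\beta$ with $\beta\le\alpha$.

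Apply the construction of Lemma~\ref{union} to $U_\alpha=\bigcup_{\beta\le\alpha}T_\beta$. Each unused entering edge of some $T_\beta$ stops at most one path. So $U_\alpha$ has a partial linkage of deficiency at most $\sigma_\alpha$, with load at most $\ell(x)$ at each $x\neq z$.

Put $c(x)=\ell(x)+\sigma_{\alpha(x)}+1$, adding $\aleph_0$ if $\kappa$ is uncountable; then $c(x)<\kappa$. Split every $x\neq r,z$ into $x^-$ and $x^+$, joined by $c(x)$ parallel edges. Let $B$ be the largest $z$-bubble of the split digraph.

Suppose that $y^+\in B$ but $y^-\notin B$. Contract $B$, and stop the paths of our partial linkage of $U_{\alpha(y)}$ where they first meet $B$. Edges entering $B$ from outside $U_{\alpha(y)}$ serve as further paths. Lemma~\ref{absorb} now places $y^-$ in a bubble, contradicting the maximality of $B$.

So $y^+\in B$ implies $y^-\in B$. Also, no edge of $\inc(B)$ can enter a vertex $y^-$ with $y^+\notin B$. Hence $X=\{z\}\cup\{y:y^+\in B\}$ is a light bubble of $D$ with $\inc(X)=\inc(B)$, and thus $X=\{z\}$. A witness for $\inc(B)$ in the split digraph is the desired light linkage.
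\end{proof}

Let $Z$ be the set of vertices that lie in no near-bubble; note that $r\in Z$.

\begin{lemma}\label{safe}
Suppose that $\inc(z)$ is linkable from $Z$, and let $e\in\inc(z)$. Then there is an $r$--$z$ path $P$ with last edge $e$ such that $\inc(z)-e$ is linkable from $Z$ in $D-E(P)$.
\end{lemma}

\begin{proof}
For $r\in S\subseteq Z$, let $D_S$ arise by identifying $S$ with $r$ and deleting $Z\setminus S$. Near-bubbles avoid $Z$, so Lemma~\ref{tame} applies to $D_S$. Let $B_S$ be the largest light $z$-bubble of $D_S$, and put $R_S=S\cup(V\setminus(Z\cup B_S))$.

Given an edge $a$ leaving $R_S$, call a linkage \emph{good for $(S,a)$} if its paths start in $Z$ and run in $R_S$ up to their last edge, and if these last edges are $a$ and all edges from $R_S$ to $B_S$. By Lemmas~\ref{tame} and~\ref{aug}, there is always a good linkage whose paths start in $S$ and have no inner vertex in $Z$.

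As $S$ grows, $B_S$ shrinks and $R_S$ grows. Put $S_0=\{r\}$, and take unions at limits. Obtain $S_{\xi+1}$ from $S_\xi$ by adding every vertex of $Z$ that receives an edge from $R_\xi:=R_{S_\xi}$. When this process stabilises at $S$, the set $B_S\cup(Z\setminus S)$ is a light bubble of $D$. Hence $S=Z$.

We show by induction on $\xi$ that every $(S_\xi,a)$ has a good linkage in which the path ending with $a$ starts at $r$. Take a good linkage $f$ from $S_\xi$ without inner vertices in $Z$, and let $Q$ be its path ending with $a$. We may assume that $Q$ starts at some $y\in S_{\eta+1}\setminus S_\eta$ with $\eta<\xi$. If $Q$ meets $R_\eta$, let $a'$ be its last edge leaving $R_\eta$. Otherwise let $a'$ be an edge from $R_\eta$ to $y$. Let $f'$ be given by the induction hypothesis for $(S_\eta,a')$.

Follow the path of $f'$ ending with $a'$ by the rest of $Q$. If another path of $f$ meets $R_\eta$, then its last edge leaving $R_\eta$ goes to $B_{S_\eta}$, and we replace its part up to this edge by the corresponding path of $f'$. The edges taken from $f'$ have their tails in $R_\eta$, and those retained from $f$ do not. So the result is a linkage as claimed.

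Finally, take a linkage from $Z$ witnessing the hypothesis, and shorten each path to start with its last edge entering $B_Z$. Let $a$ be the first edge of the shortened path ending with $e$. Precede the shortened paths by a good linkage for $(Z,a)$ in which the path ending with $a$ starts at $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{light}]
We may assume that $Y=\{z\}$. Lemma~\ref{tame}, applied with $Z$ identified with $r$, gives a linkage $g$ from $Z$ whose set of last edges is $\inc(z)$. Deleting fewer than $\kappa$ edges does not change $Z$. So we can apply Lemma~\ref{safe} repeatedly, each time deleting the path found. For $\kappa=\aleph_0$ this finishes the proof.

For uncountable $\kappa$, suppose that $C$ is a set of fewer than $\kappa$ edges that is closed under $g$, and that $\inc(z)\cap C$ has been linked inside $C$. Then $g$ shows that Lemma~\ref{safe} applies to $D-C$. Apply it up to $\omega$ times, starting with any prescribed edge of $\inc(z)\setminus C$. Whenever a path found shares an edge with a path of $g$, make sure that the last edge of the latter is also linked at some step.

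Adding the paths found, and the paths of $g$ sharing an edge with them, enlarges $C$ by countably many edges and preserves its properties. Taking unions at limits, we exhaust $\inc(z)$ in at most $\kappa$ steps.
\end{proof}

\section{Digraphs of size $\kappa$ -- the regular case}\label{sec:reg}

This section and the next prove the following statement.

\begin{proposition}\label{small}
Let $\kappa$ be an infinite cardinal, let $D$ have at most $\kappa$ vertices and edges, and let $A\subseteq V-r$. Let $F_0\subseteq D$ contain all edges with head outside $A$, and at most one in-edge of each $z\in A$, which is then linkable in $F_0$. If $\kappa$ is uncountable, assume also that $\lambda(z)=\kappa$ for all $z\in A$, and that no vertex of $A$ with uncountable out-degree lies on a cycle.

Then $D$ has a reduction $F\supseteq F_0$ such that $\inc_F(z)$ is linkable in $F$ for all $z\in A$.
\end{proposition}

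We first arrange that small sets of in-edges are linkable. The countable case of this step is Jo\'o's maximal quasi-flame argument \cite{Joo}.

\begin{lemma}\label{prep}
There is a digraph $D_0$ with $F_0\subseteq D_0\subseteq D$ such that every reduction of $D_0$ containing $F_0$ is a reduction of $D$, and the following hold for all $z\in A$.
\begin{enumerate}
\item If $\kappa=\aleph_0$, every finite subset of $\inc_{D_0}(z)$ is linkable in $D_0$.
\item If $\kappa>\aleph_0$, there is a linkage $G_z$ with the following property. Let $L\supseteq F_0$ be a reduction of $D_0$, and let $C$ be a set of fewer than $\kappa$ edges that is closed under $G_z$. Then every $I\subseteq\inc_L(z)\setminus C$ with $|I|<\kappa$ is linkable in $L-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=\aleph_0$, use Zorn's lemma to choose $D_0\supseteq F_0$ maximal subject to (i). Let $F$ be a reduction of $D_0$. Suppose that some edge $uz$ of $D$ is not in $D_0$ and has $u\notin B:=B_F(z)$. By Lemmas~\ref{aug} and~\ref{red}, the set $\inc_{D_0}(B)+uz$ is linkable in $F+uz$. Given a finite $I\subseteq \inc_{D_0}(z)$, continue these paths by the final segments of a witness for $I$. This shows that $I+uz$ is linkable in $D_0+uz$, contradicting maximality.

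Now let $\kappa>\aleph_0$. For each $z\in A$, identify $A-z$ with $r$, and let $Y^0_z$ be the largest $z$-bubble of the resulting digraph. By Theorem~\ref{Pym} it has a linkage $h^0_z$ that uses the in-edge of $z$ in $F_0$, if there is one. Obtain $D_0$ by deleting, for every $z\in A$, the in-edges of $z$ that are not on $h_z^0$. Let $G_z$ be a witness for $\inc(Y_z^0)$ followed by $h_z^0$. Its paths start in $(A-z)\cup\{r\}$, its set of last edges is $\inc_{D_0}(z)$, and all its other edges lie in $F_0$.

Let $F\supseteq F_0$ be a reduction of $D_0$. Follow the paths of $h^0_z$ until they enter $B_F(z)$. Up to that point they use only edges of $F_0$ and one edge of $\inc_{D_0}(B_F(z))\subseteq F$. So $B_F(z)\cup Y_z^0$ is a $z$-bubble of $F$, and $Y^0_z\subseteq B_F(z)$. Hence $F$ is a reduction of $D$.

For (ii), the paths of $G_z$ ending in $I$ lie in $L-C$. Suppose that one of them starts at $y\in A$. As $L$ is a reduction of $D$, it contains $\kappa$ edge-disjoint $r$--$y$ paths. If any of them meets $z$, then $z$ lies on a cycle and has countable out-degree. So only countably many of them meet $z$. We can therefore extend the paths ending in $I$ back to $r$ one at a time, avoiding $z$, $C$ and all edges already in use.
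\end{proof}

\begin{proof}[Proof of Proposition~\ref{small} for regular $\kappa$]
It suffices to find a suitable reduction of $D_0$. In a recursion of length $\kappa$ we \emph{treat} the vertices of $A$ and \emph{freeze} edges, beginning with the edges of $F_0$ that have their head in $A$. We maintain the following.
\begin{enumerate}[label=(R\arabic*)]
\item Every treated vertex $w$ has a fixed $w$-bubble $Y_w$ of $D_0$ with a current light linkage $h_w$. All edges of $h_w$ with head other than $w$ are frozen.
\item Every frozen in-edge of a treated vertex $w$ lies on $h_w$.
\item Every vertex has fewer than $\kappa$ frozen in-edges.
\end{enumerate}
At any time, let $L$ be $D_0$ without those in-edges of treated vertices $w$ that are not on $h_w$. Then $L$ contains $F_0$, all frozen edges and all the $h_w$, so it is a reduction of $D_0$. There are two kinds of steps.

\smallskip
\textbf{Treating a vertex $z$.} We first check that the frozen in-edges of $z$ form a linkable set in $L$. For uncountable $\kappa$ this is Lemma~\ref{prep}(ii). For $\kappa=\aleph_0$, let $I$ be this finite set, and delete all other in-edges of $z$ from both $L$ and $D_0$. By (R1) every $h_w$ survives, so the first digraph is still a reduction of the second. By Lemmas~\ref{red} and~\ref{prep}(i), it contains $|I|$ edge-disjoint $r$--$z$ paths, as required.

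Let $Y_z$ be the largest light $z$-bubble of $L$. By Lemma~\ref{union} it contains $Y_w$ whenever it contains a treated vertex $w$. Hence it is also a bubble of $D_0$. By Theorem~\ref{Pym} it has a light linkage $h_z$ in $L$ that uses all frozen in-edges of $z$. Freeze the edges of $h_z$ with head other than $z$.

By Proposition~\ref{light}, some linkage $g_z$ in $L$ witnesses that $\inc(Y_z)$ is linkable. Let $H_z$ be the set of vertices outside $Y_z$ at which $g_z$ has load $\kappa$. The \emph{tail} of a path of $g_z$ is its segment starting at its last vertex in $H_z\cup\{r\}$. Freeze all edges of tails, except those with head $z$. This preserves (R1)--(R3).

\smallskip
\textbf{Supplying a vertex $y\in H_z$.} Call a path of some $h_w$ \emph{protected} if its last edge is frozen. As $\kappa$ is regular, fewer than $\kappa$ edges lie on protected paths. So we can choose a path of $g_z$ through $y$, not chosen for $z$ before, whose initial segment $Q$ from $r$ to $y$ contains none of these edges. Freeze the edges of $Q$.

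To restore (R2), consider each treated vertex $w$ on $Q$ whose in-edge on $Q$ is not on $h_w$. Since $Y_w$ is a bubble of $D_0$, the segment of $Q$ from $r$ to $w$ has an edge on $h_w$. Let $e$ be the last such edge, lying on $P\in h_w$ say. Replace $P$ by the path that follows $P$ up to and including $e$, and then follows $Q$ to $w$. The last edge of $P$ was not frozen, so (R1)--(R3) hold again.

\smallskip
A replaced path is protected from then on. So each path changes at most once, and the linkages converge at limit steps and at the end. Schedule the steps so that every $z\in A$ is treated and every $y\in H_z$ is supplied $\kappa$ times for $z$. The final digraph $L=:F$ is a reduction of $D_0$ containing $F_0$.

Fix $z\in A$. The tails of $g_z$ lie in $F$; an edge of a tail with head $z$ is a one-edge path of $h_z$. Precede every tail starting at some $y\in H_z$ by its own segment $Q$ chosen for $y$. These segments are edge-disjoint from each other and from all tails. So $\inc(Y_z)$ is linkable in $F$, and continuing along $h_z$ shows that $\inc_F(z)$ is linkable.
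\end{proof}

\section{Digraphs of size $\kappa$ -- the singular case}\label{sec:sing}

For singular $\kappa$, condition (R3) cannot be maintained in this way. Instead we treat every vertex repeatedly, at a cofinal sequence of smaller scales.

Let $\nu$ be an infinite cardinal. A linkage to $z$ is \emph{$\nu$-light} if its load is at most $\nu$ at each vertex other than $z$, and a bubble is $\nu$-light if it has such a linkage. A \emph{$\nu$-flow to $z$} is a linkage together with a well-ordered set $S\subseteq V\setminus\{r,z\}$ of \emph{sources}, such that
\begin{itemize}
\item every path starts in $S\cup\{r\}$, ends in $S\cup\{z\}$, and does not have $z$ as an inner vertex;
\item every source is the end of $\nu$ paths, and these start at $r$ or at smaller sources.
\end{itemize}
It \emph{covers} the in-edges of $z$ that it uses.

\begin{lemma}\label{flow}
If $\{z\}$ is the only $\nu$-light $z$-bubble, then a $\nu$-light $\nu$-flow covers $\inc(z)$.
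\end{lemma}

\begin{proof}
We grow a set $R\subseteq V-z$, starting with $R=\{r\}$. We maintain sources in $R$ with their $\nu$ paths inside $R$. For every edge $e$ leaving $R$, we also maintain a path $P_e$ that starts at $r$ or at a source and runs in $R$ up to its last edge $e$. All these paths are edge-disjoint.

Identify $R$ with $r$, and split every other vertex $x\neq z$ into $x^-$ and $x^+$, joined by $\nu$ parallel edges. Theorem~\ref{AB} gives a bubble $X$ and a witness $f$ for $\inc(X)$. Put $R'=R\cup\{x:x^-\notin X\}$. Precede each path of $f$ by the path $P_e$ belonging to its first edge $e$, and discard the other paths $P_e$.

A vertex $x\in R'\setminus R$ with $x^+\in X$ is now the end of $\nu$ paths, and we make it a new source. An edge from such a vertex to $V\setminus R'$ serves as its own path. Every other edge leaving $R'$ lies in $\inc(X)$, so it is the last edge of one of the extended paths. The load at each vertex of $R'\setminus R$ is at most $\nu$, and it never increases later.

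The path $P_e$ does not change while $e$ leaves $R$, so we can take unions at limits. Eventually $R'=R$. Then the linkage of $X$ shows that $V\setminus R$ is a $\nu$-light bubble, so $V\setminus R=\{z\}$.
\end{proof}

Let $\theta=\operatorname{cf}\kappa$. Fix cardinals $\nu_\alpha$ ($\alpha<\theta$) with supremum $\kappa$, such that $\nu_0>\theta$ and $\nu_\alpha>\mu_\alpha:=\sup_{\beta<\alpha}\nu_\beta$. Put $\mu_\theta=\kappa$. The next lemma combines flows of different scales, by a closure argument of the kind familiar from singular compactness \cite{She}.

\begin{lemma}\label{glue}
Let $\gamma<\alpha\le\theta$, and for $\gamma\le\beta<\alpha$ let $g_\beta$ be a $\nu_\beta$-flow covering $I\subseteq\inc(z)$. Let finitely many further linkages be given. Then every set $E$ of at most $\mu_\alpha$ edges is contained in a set $C$ of at most $\mu_\alpha$ edges such that $C$ is closed under the further linkages, and $I\cap C$ is linkable using only edges of $C$ that lie on the flows $g_\beta$.
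\end{lemma}

\begin{proof}
Choose an increasing sequence of edge sets $C_\beta$ ($\gamma\le\beta<\alpha$) with $|C_\beta|\le\nu_\beta$ whose union $C$ contains $E$. We require that each $C_\beta$ is closed under all the given flows and linkages. We also require that, whenever a path of $g_\beta$ in $C_\beta$ starts at a source, $C_\beta$ contains the $\nu_\beta$ paths of $g_\beta$ ending there. This is possible because $\nu_\beta>\theta$.

The union $C_{<\beta}$ of the earlier sets is closed under $g_\beta$ and has size less than $\nu_\beta$. Consider the paths of $g_\beta$ in $C_\beta\setminus C_{<\beta}$. If some of them start at a source, then at most $\nu_\beta$ start there and exactly $\nu_\beta$ end there. So we can assign distinct predecessors to all those that do not start at $r$. Tracing back from the edges of $I\cap(C_\beta\setminus C_{<\beta})$, we pass through decreasing sources and thus reach $r$. The linkages obtained for different $\beta$ are edge-disjoint.
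\end{proof}

\begin{proof}[Proof of Proposition~\ref{small} for singular $\kappa$]
Write $A$ as an increasing union of sets $A_\alpha$ with $|A_\alpha|\le\nu_\alpha$. In round $\alpha<\theta$ we treat every vertex of $A_\alpha$ once, in some well-order. We start with $L=D_0$, freeze the edges of $F_0$ with head in $A$, and delete only unfrozen in-edges of vertices of $A$. We maintain the following.
\begin{enumerate}[label=(S\arabic*)]
\item Every $z\in A$ has a $z$-bubble $Y_z$ of $L$, initially $\{z\}$, that contains the tails of all deleted in-edges of $z$. It has a linkage $h_z$ whose edges with head other than $z$ are frozen.
\item During round $\alpha$, every vertex has at most $\nu_\alpha$ frozen in-edges.
\item If $z$ was treated in round $\beta$, then a $\nu_\beta$-flow covers $\inc_L(z)$, and its edges with head other than $z$ are frozen.
\end{enumerate}
By (S1), $L$ is always a reduction of $D_0$.

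To treat $z$ in round $\alpha$, put $\nu=\nu_\alpha$ and $I=\inc_L(z)$. Let $Y'\supseteq Y_z$ correspond to the largest $\nu$-light $z$-bubble of $L/Y_z$. Following a $\nu$-light linkage of that bubble by $h_z$ gives a linkage $h'$ of $Y'$.

If this is the first treatment of $z$, put $C=\emptyset$. Otherwise apply Lemma~\ref{glue} to the flows from (S3), and let $E$ be the set of in-edges of $z$ frozen before round $\alpha$. We obtain a set $C\supseteq E$ of at most $\mu_\alpha$ edges that is closed under $h'$ and $G_z$, such that $I\cap C$ has a witness $f_0$ in $L$ using only edges of $C$.

By Lemma~\ref{prep}(ii), the frozen edges of $I\setminus C$ have a witness $f_1$ in $L-C$. Apply Theorem~\ref{Pym} to $f_1$ and the at most $\nu$ paths of $h'$ sharing an edge with it. This turns $h'$ into a linkage $h''$ of $Y'$ that uses all frozen edges of $I\setminus C$. The paths of $h'$ inside $C$ are unchanged, and all other paths of $h''$ avoid $C$. Freeze the last edges of the changed paths.

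Let $I'$ consist of $I\cap C$ and the last edges of $h''$. It contains every frozen in-edge of $z$. Delete $I\setminus I'$, and replace $Y_z$ and $h_z$ by $Y'$ and $h''$.

The paths of $h''$ outside $C$, together with the final segments of the paths of $f_0$, link edges of $\inc(Y')$ onto $I'$. Lemma~\ref{flow}, applied to $L/Y'$, gives a $\nu$-light $\nu$-flow covering $\inc(Y')$. Combining the two, and discarding paths that are not continued, gives a $\nu$-flow covering $I'$. Freeze all edges of this flow and of $h''$ with head other than $z$. At most $\nu$ new in-edges of each vertex are frozen, so (S1)--(S3) are preserved.

It remains to consider limits. Suppose that an edge keeps entering $Y_z$. Its path in $h_z$ can change only through Theorem~\ref{Pym}. After one such change its last edge is frozen, so the path lies in $C$ in all later rounds and stays fixed. At a limit we may therefore take the union of the bubbles $Y_z$, with the eventual paths as its linkage, and (S1) persists.

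The final digraph $F$ is a reduction of $D_0$ containing $F_0$. By (S3) and Lemma~\ref{glue} with $\alpha=\theta$, the set $\inc_F(z)$ is linkable in $F$ for every $z\in A$.
\end{proof}

\section{Digraphs of arbitrary size}\label{sec:main}

We can now prove the theorem stated in the introduction.

\begin{mainthm}
Let $D$ be a rooted digraph in which no cycle contains a vertex whose in-degree and out-degree are both uncountable. Then $D$ has a large flame.
\end{mainthm}

\begin{proof}
Write $\lambda=\lambda_D$ and $\kappa(z)=\max\{\lambda(z),\aleph_0\}$. A \emph{partial solution} is a pair $(W,L)$, where $W\subseteq V-r$ and $L$ arises from $D$ by deleting edges with heads in $W$, such that for every $z\in W$:
\begin{enumerate}[label=(\alph*)]
\item some $z$-bubble of $L$ contains the tails of all deleted in-edges of $z$;
\item $\inc_L(z)$ is linkable in $L$ from $\{r\}\cup\{y:\lambda(y)>\kappa(z)\}$;
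\item the linkages in (a) and (b) can be chosen to use only edges with heads in $W$.
\end{enumerate}
By (a), $L$ is a reduction of $D$. A set that contains $z$, avoids $r$ and is entered by $\lambda(z)$ edges contains no $y$ with $\lambda(y)>\kappa(z)$. So (b) implies $|\inc_L(z)|\le\kappa(z)$.

We extend a partial solution by enlarging $W$ and deleting only in-edges of the new vertices. By (c), chains have upper bounds, so there is a maximal partial solution $(W,L)$.

Suppose first that $W=V-r$. Then $L$ is large by Lemma~\ref{red}. If $\lambda(y)>\kappa(z)$, then $L$ contains more than $\kappa(z)$ edge-disjoint $r$--$y$ paths avoiding $z$. So the at most $\kappa(z)$ paths in (b) can be extended back to $r$ one at a time, and $L$ is a flame.

Otherwise choose $z_0\notin W\cup\{r\}$ with $\kappa:=\kappa(z_0)$ least. We extend $(W,L)$ to include $z_0$, which is a contradiction. For the rest of the proof, identify all $y$ with $\lambda(y)>\kappa$ with $r$, disregarding the edges into them. This does not change $\lambda$ at the remaining vertices.

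We construct pairs $(W_n,L_n)$ and edge sets $P_n$, starting with $(W,L)$ and $P_0=\emptyset$. They satisfy (a)--(c), except that the linkages in (c) may also use edges of $P_n$. The set $P_n$ consists of at most $\kappa$ edges with distinct heads outside $W_n$. Each of them is the last edge of a path from $r$ all of whose edges lie in $P_n$ or have their head in $W_n$.

\smallskip
\textbf{The auxiliary digraph.} Write $v\Rightarrow v'$ if $L_n$ contains more than $\kappa$ paths from $v$ to $v'$ that are pairwise edge-disjoint and internally disjoint. In this case $v\ne r$, since $\lambda(v')\le\kappa$. Also $v'\notin W_n$, since vertices of $W_n$ have in-degree at most $\kappa$.

If $v\not\Rightarrow v'$, then a maximal family of internally disjoint $v$--$v'$ paths of length at least two has at most $\kappa$ vertices. Closing off under such families, choose a set $M$ of at most $\kappa$ vertices that contains $r$, $z_0$ and the paths just mentioned for $P_n$, and that satisfies:
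\begin{equation}\label{sep}
\parbox{0.8\textwidth}{If $v,v'\in M$ are joined in $L_n$ by a $v$--$v'$ path of length at least two with no inner vertex in $M$, then $v\Rightarrow v'$.}
\end{equation}
Define a digraph $D^*$ on $M$. Its \emph{real} edges are the edges of $P_n$ and all edges $vv'$ of $L_n[M]$ with $v\not\Rightarrow v'$. In addition, it has $\kappa$ parallel \emph{virtual} edges from $v$ to $v'$ whenever $v\Rightarrow v'$.

For $X\subseteq M-r$, let $X^+$ consist of $X$ and all vertices outside $M$ that have a path to $X$ in $L_n$ meeting $M$ only in its last vertex. By \eqref{sep} we have:
\begin{equation}\label{plus}
\parbox{0.8\textwidth}{If no virtual edge enters $X$, then every edge of $L_n$ entering $X^+$ is a real edge of $D^*$ entering $X$.}
\end{equation}

Put $A=M\setminus(W_n\cup\{r\})$, and let $F_0$ consist of $P_n$ and all edges of $D^*$ with head outside $A$. We check that Proposition~\ref{small} applies. The condition on $F_0$ holds by the choice of $M$.

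Suppose that $\kappa$ is uncountable, and let $z\in A$. The minimality of $\kappa$ gives $\lambda(z)=\kappa$. If a set $X\subseteq M-r$ containing $z$ were entered by fewer than $\kappa$ edges of $D^*$, then \eqref{plus} would give $\lambda_{L_n}(z)<\kappa$. So $\lambda_{D^*}(z)=\kappa$. Moreover, $z$ has uncountable in-degree in $D$. If $z$ had uncountable out-degree and lay on a cycle in $D^*$, the same would be true in $D$, contrary to our hypothesis.

Let $F^*$ be the reduction of $D^*$ given by Proposition~\ref{small}.

\smallskip
\textbf{Returning to $D$.} Represent each virtual edge $vv'$ of $F^*$ by a $v$--$v'$ path in $L_n$ that has no inner vertex in $M$ and uses no real edge of $D^*$. By the definition of $\Rightarrow$, these paths can be chosen edge-disjoint and internally disjoint.

Put $W_{n+1}=W_n\cup A$. Obtain $L_{n+1}$ from $L_n$ by deleting every edge with head in $A$ that is neither a real edge of $F^*$ nor on a representing path. Let $P_{n+1}$ be the set of edges of representing paths with head outside $W_{n+1}$.

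Every linkage in $F^*$ now yields a linkage in $L_{n+1}$ whose edges lie in $P_{n+1}$ or have their head in $W_{n+1}$. This gives (b) for all $z\in A$. It also gives the paths required for $P_{n+1}$, because every virtual edge of $F^*$ is the last edge of a path from $r$ in $F^*$. All earlier linkages survive, since $P_n\subseteq F^*$.

For (a), let $z\in A$ and $B=B_{F^*}(z)$. By Lemma~\ref{red}, all edges of $D^*$ entering $B$ lie in $F^*$. Suppose that a virtual edge $vv'$ enters $B$. Then $\kappa$ paths of a linkage of $B$ start at $v$, and they can take over the at most $\kappa$ edges entering $v$. So $B\cup\{v\}$ is a bubble, a contradiction.

Hence \eqref{plus} applies to $B$, and every edge of $L_n$ entering $B^+$ is a real edge of $F^*$. It follows that $B^+$ contains the tails of all deleted in-edges of $z$, and that a linkage of $B$ in $F^*$ yields a linkage of $B^+$ in $L_{n+1}$.

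\smallskip
Finally, every edge of $P_n$ has its head in $W_{n+1}$. So $\bigl(\bigcup_nW_n,\bigcap_nL_n\bigr)$ is a partial solution. It extends $(W,L)$ and includes $z_0$, which gives the desired contradiction.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AB} R.~Aharoni and E.~Berger, \emph{Menger's theorem for infinite graphs}, Invent. Math. \textbf{176} (2009), 1--62.
\bibitem{EGJ} J.~Erde, J.\,P.~Gollin and A.~Jo\'o, \emph{Enlarging vertex-flames in countable digraphs}, J. Combin. Theory Ser. B \textbf{151} (2021), 263--281.
\bibitem{GJ} F.~Gut and A.~Jo\'o, \emph{Large vertex-flames in uncountable digraphs}, Fund. Math. (2023).
\bibitem{Joo} A.~Jo\'o, \emph{Vertex-flames in countable rooted digraphs preserving an Erd\H{o}s--Menger separation for each vertex}, Combinatorica \textbf{39} (2019), 1317--1333.
\bibitem{JT} A.~Jo\'o and Q.~Tao, \emph{Large flames in rooted acyclic digraphs without backward-infinite paths}, preprint.
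\bibitem{Lov} L.~Lov\'asz, \emph{Connectivity in digraphs}, J. Combin. Theory Ser. B \textbf{15} (1973), 174--177.
\bibitem{PRS} M.~Pitz, L.~Real and R.~Schaut, \emph{On order-compatible paths in infinite graphs}, arXiv:2603.08454 (2026).
\bibitem{Pym} J.\,S.~Pym, \emph{A proof of the linkage theorem}, J. Math. Anal. Appl. \textbf{27} (1969), 636--638.
\bibitem{She} S.~Shelah, \emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975), 319--349.
\end{thebibliography}

\end{document}
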